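# A SHORT CONSTRUCTION OF SMALL $\aleph_1$–FREE ABELIAN GROUPS WITH PRESCRIBED ENDOMORPHISM RING

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call an abelian group $\aleph_1$–free when it has no countable non–free subgroup. Göbel and Shelah [6] showed that this condition does not force even the smallest uncountable groups to decompose:

*In ZFC there is an $\aleph_1$–free group of size $\aleph_1$ whose only endomorphisms are the multiplications by integers.*

Shelah [10] had obtained such a group from $2^{\aleph_0}<2^{\aleph_1}$, and Dugas and Göbel [3] realized other rings with the help of prediction principles. The Black Box constructions of Corner and Göbel [1] need no additional axioms, but give groups of size at least $2^{\aleph_0}$. At $\aleph_1$, Eda [4] refined a non–separable group of Shelah [9] to get an $\aleph_1$–free group with trivial dual in ZFC. The main theorem of [6] then realized every ring $R$ with free additive group $R^+$ in every cardinality $\lambda$ with $|R|<\lambda\le 2^{\aleph_0}$.

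We give a short proof of that theorem. The proof needs only $\aleph_1$–freeness of $R^+$, so we state the result in this stronger form. Rings have an identity $1\neq0$.

**Main Theorem 3.2.** *Let $R$ be a ring such that $R^+$ is $\aleph_1$–free (for instance, free), and let $|R|<\lambda\le2^{\aleph_0}$. Then $R=\operatorname{End}G$ for some $\aleph_1$–free abelian group $G$ with $|G|=\lambda$.*

The proof in [6] glues $\lambda$ tree modules together by a transfinite chain of pushouts. It then splits localizations of this chain and applies the $\Delta$–Lemma. A second proof by Göbel and Shelah [7] works in the completion of a module built on a forest, and analyses "rigid tree–elements" by transfinite induction and Fodor's lemma. It also covers ground rings with only one prime, which our argument does not. Corner and Göbel [2] extended the theorem to topological rings; see also the monograph [8]. Our comparison is with the proofs in [6] and [7], as we have not consulted the texts of [2] and [8] for this note.

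Several ingredients come from these sources. From [6] we take almost disjoint sets of primes and the central device: a test element is multiplied by the digits of a branch of the binary tree, and is recovered by subtracting two branches where they split. As in [7], test elements are taken only from a base module that determines all endomorphisms. The passage from $b\varphi\in bR$ to a single scalar is standard and occurs in both papers. Separating rank one groups by their types, and obtaining almost disjoint sets from the branches of a tree, are classical.

The new point is to attach primes to the *nodes* of the tree. In [6] all branches of a building block use the same primes. Here each branch has its own set of primes, and two branches still share a prime at the node where they split. It follows at once that an endomorphism acts diagonally on almost all branches, modulo a subgroup of size $|R|$. One pigeon–hole argument then finishes the proof. The group is defined by a single formula, with no recursion, completion or localization. The only result we quote is Pontrjagin's criterion.

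Sections 2 and 3 contain the whole proof. Section 4 shows that the hypothesis on $R^+$ is necessary and derives rigid families.

## 2. The module and its freeness

Modules are right modules and maps act on the right. Pontrjagin's criterion [5, Theorem 19.1] says that a countable torsion–free abelian group is free if all its subgroups of finite rank are free. So a torsion–free group is $\aleph_1$–free exactly when its subgroups of finite rank are free.

A direct sum of $\aleph_1$–free groups is $\aleph_1$–free, because a countable subgroup lies in the direct sum of its projections. We will also use the following fact.

$(*)$ *In an $\aleph_1$–free group, only $0$ is divisible by infinitely many primes.*

Indeed, the pure subgroup generated by a non–zero element is countable of rank one, hence infinite cyclic.

Fix $R$ and $\lambda$ as in the Main Theorem. Then $R$ is torsion–free and infinite. Choose distinct primes $p_s$, one for each finite $0$–$1$ sequence $s$. For a branch $\eta\in{}^\omega2$ put
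$$P_\eta=\{p_{\eta\restriction n}:n<\omega\}.$$
Each $P_\eta$ is infinite, and $P_\eta\cap P_\nu$ is finite for $\eta\ne\nu$.

Let $B=\bigoplus_{n<\omega}t_nR$ be a free $R$–module. Since $|B|=|R|<\lambda\le2^{\aleph_0}$, we can choose a set $Y\subseteq{}^\omega2$ of size $\lambda$ and elements $b_\eta\in B$ $(\eta\in Y)$ such that every element of $B$ occurs $\lambda$ times among the $b_\eta$. Form the free $R$–module
$$F=B\oplus\bigoplus_{\eta\in Y}x_\eta R .$$
Inside $\mathbb Q\otimes F$ we define
$$G=F+\sum_{\eta\in Y,\ n<\omega}y_{\eta n}R,\qquad\text{where}\qquad y_{\eta n}=\frac{x_\eta+t_n+\eta(n)\,b_\eta}{p_{\eta\restriction n}}. \tag{1}$$
Then $G$ is torsion–free, $|G|=\lambda$, and $G/F$ is torsion. The ring $R$ acts faithfully on $G$, so we may regard it as a subring of $\operatorname{End}G$.

An element of $G$ has coordinates in $\mathbb Q\otimes R$ with respect to the $t_n$ and the $x_\nu$, almost all of them zero. Its $x_\nu$–coordinate belongs to
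$$R_\nu=\sum_{p\in P_\nu}p^{-1}R .$$

**Observation 2.1.**

*(a) If $q_1,\dots,q_k$ are distinct primes, $k\geq1$, and $r_i\in R\setminus q_iR$, then $\sum_i r_i/q_i\notin R$.*

*(b) Suppose that $z\in pR_\nu$ for all $p\in P_\eta$. If $\eta=\nu$, then $z\in R$. If $\eta\ne\nu$, then $z=0$.*

**Proof.** By the *denominator* of an element of $\mathbb Q\otimes R$ we mean its order modulo $R$. The sum in (a) has denominator $q_1\cdots q_k\neq1$.

For (b), note that the denominator of an element of $R_\nu$ is a product of distinct primes from $P_\nu$. Hence the denominator of an element of $pR_\nu$ is prime to $p$. If $\eta=\nu$, it follows that $z$ has denominator $1$.

Now let $\eta\ne\nu$, and let $m$ be the denominator of $z$. For $p\in P_\eta\setminus P_\nu$, the element $mz/p$ lies in $R_\nu$ and its denominator divides $p$. So this denominator is $1$, that is, $mz\in pR$. There are infinitely many such $p$, and $(*)$ gives $z=0$. $\square$

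**Lemma 2.2.** *The group $G$ is $\aleph_1$–free.*

**Proof.** Let $H\subseteq G$ have finite rank. Then $H$ lies in the $\mathbb Q$–span of finitely many elements. So there are a finite set $K\subseteq Y$ and $N<\omega$ such that the elements of $H$ have non–zero coordinates only at $x_\eta$ $(\eta\in K)$ and $t_n$ $(n<N)$. Enlarge $N$ so that, for $\eta\in K$, the sequences $\eta\restriction N$ are distinct and $b_\eta\in\bigoplus_{n<N}t_nR$.

Write $g\in H$ as
$$g=f+\sum_{(\eta,n)\in S}y_{\eta n}r_{\eta n}$$
with $f\in F$, $S$ finite and $r_{\eta n}\in R$. We may assume that $r_{\eta n}\notin p_{\eta\restriction n}R$, since any other term can be absorbed into $f$.

Modulo $R$, the $x_\eta$–coordinate of $g$ is
$$\sum_{n:\,(\eta,n)\in S}r_{\eta n}/p_{\eta\restriction n}.$$
For $\eta\notin K$ this coordinate vanishes, so the sum is empty by Observation 2.1(a). Thus $S\subseteq K\times\omega$.

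Consequently, for $n\ge N$, the $t_n$–coordinate of $g$ modulo $R$ is
$$\sum_{\eta:\,(\eta,n)\in S}r_{\eta n}/p_{\eta\restriction n}.$$
This coordinate also vanishes, and the primes occurring here are distinct by the choice of $N$. So this sum is empty as well.

We have shown that $n<N$ for all $(\eta,n)\in S$. If $d$ is the product of all $p_s$ with $s$ of length less than $N$, then $dH\subseteq F$. The group $F$ is a direct sum of copies of $R^+$, so it is $\aleph_1$–free. Hence $H\cong dH$ is free, and Pontrjagin's criterion applies. $\square$

## 3. Proof of the Main Theorem

**Proposition 3.1.** *If $\varphi\in\operatorname{End}G$ and $b\in B$, then $b\varphi\in bR$.*

**Proof.** Let $C$ be the set of all $\nu\in Y$ such that some element of $B\varphi$ has a non–zero $x_\nu$–coordinate. Let $U$ consist of the elements of $G$ whose $x_\nu$–coordinate is zero for all $\nu\in Y\setminus C$. Since $|B|=|R|$, both $C$ and $U$ have size at most $|R|$.

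Take $\eta,\nu\in Y\setminus C$. By (1) we have $x_\eta\varphi\in pG+B\varphi$ for every $p\in P_\eta$. So the $x_\nu$–coordinate of $x_\eta\varphi$ lies in $pR_\nu$ for every $p\in P_\eta$. By Observation 2.1(b) it belongs to $R$ if $\nu=\eta$, and is zero otherwise. Therefore
$$x_\eta\varphi=x_\eta r_\eta+u_\eta\qquad\text{with } r_\eta\in R,\ u_\eta\in U\qquad(\eta\in Y\setminus C).$$

There are $\lambda$ branches $\eta\in Y\setminus C$ with $b_\eta=b$, whereas $|R\times U|=|R|<\lambda$. Hence an infinite set $Z$ of these branches has the same pair $(r_\eta,u_\eta)=(r,u)$. The endomorphism $\psi=\varphi-r$ satisfies $x_\eta\psi=u$ for all $\eta\in Z$.

Let $k<\omega$. As $Z$ is infinite, it contains distinct branches $\eta,\nu$ with $\eta\restriction k=\nu\restriction k$. Let $n\ge k$ be the first place where they differ, say $\eta(n)=1$ and $\nu(n)=0$. With $s=\eta\restriction n=\nu\restriction n$, formula (1) gives
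$$p_s\,(y_{\eta n}-y_{\nu n})=x_\eta-x_\nu+b .$$
Applying $\psi$, we get $b\psi\in p_sG$. Since $s$ can be taken arbitrarily long, $b\psi$ is divisible by infinitely many primes. By Lemma 2.2 and $(*)$ we have $b\psi=0$, that is, $b\varphi=br$. $\square$

**Theorem 3.2.** *Let $R^+$ be $\aleph_1$–free and $|R|<\lambda\le2^{\aleph_0}$. The group $G$ defined by (1) is $\aleph_1$–free, has cardinality $\lambda$, and satisfies $\operatorname{End}G=R$.*

**Proof.** By Section 2, we only have to show that each $\varphi\in\operatorname{End}G$ belongs to $R$. Using Proposition 3.1, write $t_n\varphi=t_nr_n$ with $r_n\in R$.

Suppose that $b\in B$ has $t_n$–coordinate zero. Then so does $b\varphi\in bR$. For some $r\in R$ we have
$$b\varphi+t_nr_n=(b+t_n)\varphi=br+t_nr .$$
Comparing $t_n$–coordinates gives $r=r_n$, and hence $b\varphi=br_n$. The case $b=t_0$ shows that $r_n=r_0$ for all $n$. Every $b\in B$ has some zero coordinate, so $\psi=\varphi-r_0$ vanishes on $B$.

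For $\eta\in Y$ and $a\in R$, formula (1) gives $x_\eta a\in pG+B$ for all $p\in P_\eta$. Thus $(x_\eta a)\psi$ is divisible by infinitely many primes, and is zero by $(*)$. So $\psi$ vanishes on $F$. Since $G/F$ is torsion and $G$ is torsion–free, $\psi=0$ and $\varphi=r_0$. $\square$

## 4. The converse, and rigid families

Together with a familiar necessary condition, Theorem 3.2 gives a characterization.

**Corollary 4.1.** *Let $|R|<\lambda\le2^{\aleph_0}$. The ring $R$ is the endomorphism ring of an $\aleph_1$–free group of size $\lambda$ if and only if $R^+$ is $\aleph_1$–free.*

**Proof.** Only necessity remains. Let $A$ be $\aleph_1$–free, and let $H$ be a subgroup of finite rank of the torsion–free group $\operatorname{End}A$. Choose $a_1,\dots,a_k\in A$ so that the kernel of the evaluation map $H\to A^k$ has the least possible rank. This kernel is zero, for otherwise evaluating at one more suitable element would lower its rank. So $H$ embeds in $A^k$ and is free. $\square$

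The rigid families mentioned in the introduction of [6] can be found inside $G$.

**Corollary 4.2.** *Under the hypotheses of Theorem 3.2 there are $2^\lambda$ $\aleph_1$–free groups of size $\lambda$, each with endomorphism ring $R$, with no non–zero homomorphism between any two of them.*

**Proof.** Partition $Y$ into sets $Y_i$ $(i<\lambda)$ so that every element of $B$ occurs $\lambda$ times among the $b_\eta$ with $\eta\in Y_i$. For $\emptyset\ne I\subseteq\lambda$, let $G_I\subseteq G$ be the module defined by (1) with $Y_I=\bigcup_{i\in I}Y_i$ in place of $Y$.

The proofs in Section 3 apply to any homomorphism $G_I\to G$: the elements $x_\eta$ to which it is applied are taken from $Y_I$, and coordinates of images are taken over all of $Y$. So every such homomorphism is multiplication by some $r\in R$. If it maps into $G_J$ and $I\not\subseteq J$, choose $\eta\in Y_I\setminus Y_J$. Then $x_\eta r\in G_J$ forces $r=0$. Now let $I$ run through a family of $2^\lambda$ pairwise incomparable subsets of $\lambda$. $\square$
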